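\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\h}{\tilde{h}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Intersections of Leray Sets and \\ Homological Separation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Kalai and Meshulam bounded the Betti numbers of the intersection of two
subcomplexes of a simplex. We extend their inequality to the intersection of
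an arbitrary compact set with a polyhedron in arbitrary position. Even for two
subcomplexes of a simplex, the new bound can be exponentially smaller.

The method also gives a homological hyperplane separation theorem. For a
compact $A\subset\R^n$, let $L(A)$ be the least $d$ such that no half-space
section of $A$ has reduced cohomology in dimension $d$ or above. We deduce that
$$L(A\cap B)\le L(A)+L(B)$$
for all compact sets $A,B$, and we find the optimal bound for every combination
of unions and intersections.

Finally, if $X_i$ is an $a_i$-Leray complex on a common set of $n$ vertices,
$a_i\ge1$, and $d=\sum a_i$, we prove the sharp bound
$$\dim\tH_{d-1}(X_1\cap\dots\cap X_r)\le
\max_{n_1+\dots+n_r=n}\ \prod_{i=1}^r\binom{n_i-1}{a_i},$$
and determine the cases of equality for large $n$.
\end{abstract}

\section{Introduction}

Fix a field of coefficients $\K$. For a compact set $A$ write $\tH^i(A)$ for
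reduced \v{C}ech cohomology and $\h_i(A)$ for its dimension. Thus
$\h_{-1}(\emptyset)=1$. We put $0\cdot\infty=0$. For a simplicial complex $X$
on a finite set $V$, write $X[W]$ for the subcomplex induced on $W$ and
$\lk(X,\sigma)$ for the link of $\sigma$. All complexes contain the empty face,
except that the link of a non-face is void and has all $\h_i$ equal to zero.
Kalai and Meshulam \cite{KM} proved that two complexes on $V$ satisfy
\begin{equation}\label{km}
\h_{k-1}(X\cap Y)\le\sum_{\sigma\in Y}\sum_{i+j=k}
\h_{i-1}(X[\sigma])\,\h_{j-1}(\lk(Y,\sigma)).
\end{equation}

We show that no common vertex set is needed, and that one of the two sets may
be arbitrary. It is convenient to work on the unit sphere
$\Sp^{n-1}\subset\R^n$, which contains $\R^{n-1}$ by central projection. A
{\it spherical complex} is a complex $Y$ on a finite set $E\subset\Sp^{n-1}$
whose faces are linearly independent and span the cones of a fan. The union of
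these cones meets the sphere in a polyhedron $|Y|$. The signs of $\ip{\xi}{w}$,
$w\in E$, partition the vectors $\xi\in\R^n$ into relatively open convex cones,
the {\it cells} of $E$. For a cell $\tau$ let
\begin{align*}
\tau^*&=\{x\in\R^n:\ip{\xi}{x}\ge0\text{ for all }\xi\in\tau\},\\
E_\tau&=\{w\in E:\ip{\xi}{w}\le0\text{ for all }\xi\in\tau\}.
\end{align*}

\begin{theorem}\label{main}
Let $A\subset\Sp^{n-1}$ be any closed set and let $Y$ be a spherical complex on
$E$. Then for $k\ge0$
\begin{equation}\label{maineq}
\h_{k-1}(A\cap|Y|)\le\sum_{\tau}\ \sum_{i+j=k+\codim\tau}
\h_{i-1}(A\cap\tau^*)\,\h_{j-1}(Y[E_\tau]),
\end{equation}
where $\tau$ ranges over the cells of $E$.
\end{theorem}

An intersection of two abstract complexes can be written as $A\cap|Y|$ in many
ways, and each way gives a bound. Placing both complexes on the standard basis
of $\R^V$ gives
\begin{equation}\label{herzog}
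\h_{k-1}(X\cap Y)\le\sum_{W\cup W'=V}\ \sum_{i+j=k+|W\cap W'|}
\h_{i-1}(X[W])\,\h_{j-1}(Y[W']).
\end{equation}
This is the bound supplied by Herzog's generalized Taylor resolution \cite{He},
with which he extended the algebraic results of \cite{KM} to all monomial
ideals. Other placements give the following family. Its member $T=V$ is
(\ref{km}).

\begin{corollary}\label{mixed}
Let $X,Y$ be complexes on $V$. For every partition $V=T\sqcup U$,
$$\h_{k-1}(X\cap Y)\le\sum_{\substack{\sigma\subset T\\ \rho\subset U}}\
\sum_{i+j=k}\h_{i-1}\bigl(\lk(X[U\cup\sigma],\rho)\bigr)\,
\h_{j-1}\bigl(\lk(Y[T\cup\rho],\sigma)\bigr).$$
\end{corollary}

\noindent{\bf Example:} Let $Q$ be the boundary of a triangle and $P$ its
$0$-skeleton. Record each bound as the polynomial whose coefficient of $z^k$ is
the right-hand side. These polynomials multiply under joins. Inequality
(\ref{km}) gives $3z+z^2$ for the pair $(P,Q)$ and $2z$ for $(Q,P)$, while
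(\ref{herzog}) gives $2+5z+z^2$. Now take $X=P^{*m}*Q^{*m}$,
$Y=Q^{*m}*P^{*m}$ and $k=2m$. Then (\ref{km}) gives $6^m$ in either order, and
(\ref{herzog}) gives at least $25^m$. Corollary \ref{mixed}, with $T$ the
vertex set of the last $m$ factors, gives the exact value $4^m$.

\medskip
When none of the sets is a polyhedron there is no finite family of cells to sum
over. One can still single out one non-zero term.

\begin{theorem}\label{sep}
Let $A_1,\dots,A_r\subset\R^n$ be compact sets with
$\tH^{k-1}(\bigcap_i A_i)\ne0$. Then there are affine functions $f_i$ with
$f_1+\dots+f_r=0$, and integers $k_i\ge0$ with $k_1+\dots+k_r\ge k$, such that
$$\tH^{k_i-1}(A_i\cap\{f_i\ge0\})\ne0\qquad\text{for all }i.$$
\end{theorem}

For two disjoint compact convex sets and $k=0$, both sections must be empty,
and we recover the classical theorem on strict separation by a hyperplane.

A complex $X$ is {\it $d$-Leray} if $\h_i(X[W])=0$ for all $W$ and all $i\ge d$.
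Its {\it Leray number} $L(X)$ is the least such $d$. Call a compact set
$A\subset\R^n$ {\it $d$-Leray} if $\h_i(A\cap\{f\ge0\})=0$ for every affine
function $f$ and all $i\ge d$, and let $L(A)$ be the least such $d$. Convex
sets have $L=0$.

If $X$ is embedded linearly in $\R^n$, then $|X|\cap\{f\ge0\}$ deformation
retracts onto the subcomplex induced on $\{v:f(v)\ge0\}$. Hence
$L(|X|)\le L(X)$, with equality when the vertices are affinely independent. The
two definitions therefore agree on subcomplexes of a simplex.

For a complex $K$ on $[r]$ other than the full simplex, put
$$K(A_1,\dots,A_r)=\bigcup_{\sigma\in K}\ \bigcap_{i\notin\sigma}A_i.$$
Every expression built from $A_1,\dots,A_r$ by unions and intersections has
this form.

\begin{theorem}\label{leray}
Let $A_1,\dots,A_r\subset\R^n$ be compact sets. Then
\begin{equation}\label{cap}
L\Bigl(\bigcap_{i=1}^rA_i\Bigr)\le\sum_{i=1}^rL(A_i),
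\end{equation}
and more generally
\begin{equation}\label{bool}
L\bigl(K(A_1,\dots,A_r)\bigr)\le
\max\Bigl\{j+\sum_{i\notin\sigma}L(A_i):\ \h_{j-1}(\lk(K,\sigma))\ne0\Bigr\}.
\end{equation}
For every $K$ and all prescribed values of the $L(A_i)$, equality in
(\ref{bool}) is attained by subcomplexes of a simplex.
\end{theorem}

For instance, the set of points lying in at least $m$ of the $A_i$ has Leray
number at most $\sum L(A_i)+r-m$. For subcomplexes of one simplex, the cases
$m=r$ and $m=1$ form Theorem 1.2 of \cite{KM}. Theorem \ref{leray} does not
reduce to that result by passing to a common triangulation, even for polyhedra.
Indeed, an $n$-dimensional convex polytope has $L=0$, whereas any triangulation
of it with an interior vertex has Leray number $n$.

By (\ref{cap}), $L(A\cap C)\le L(A)$ for every compact convex $C$. So all
convex sections of a linearly embedded $d$-Leray complex are $d$-Leray. Taking
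$C$ to be a segment shows that $L(A)=0$ only for convex $A$. This is a variant
of a theorem of Aumann \cite{Au}; see also \cite{MSh}. The homology of
half-space sections also underlies Kuiper's tightness \cite{Ku} and appears in
Gromov's discussion of $k$-convexity \cite{Gr}. A different homological version
of linear duality is Yang's homological Farkas lemma \cite{Ya}.

We now return to complexes and consider the highest dimension in which
(\ref{cap}) allows homology. Fix $a_1,\dots,a_r\ge1$, let $d=\sum a_i$, and put
$$M(n)=\max\Bigl\{\prod_{i=1}^r\binom{n_i-1}{a_i}:\ n_i\ge1,\
n_1+\dots+n_r=n\Bigr\},$$
with $M(n)=0$ for $n<r$. Let $\Sk_a(W)$ be the complex of subsets of $W$ of
size at most $a$. Given a partition $V=V_1\sqcup\dots\sqcup V_r$, the complex
$\{F:|F\cap V_i|\le a_i\}$ is $a_i$-Leray. The intersection of these $r$
complexes is
\begin{equation}\label{join}
\Sk_{a_1}(V_1)*\dots*\Sk_{a_r}(V_r),
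\end{equation}
and it has $\h_{d-1}=\prod_i\binom{|V_i|-1}{a_i}$. In sums of fractions below,
terms with zero numerator are omitted.

\begin{theorem}\label{top}
Let $|V|=n$, let $X_i$ be an $a_i$-Leray complex on $V$ for $1\le i\le r$, and
let $Z=\bigcap_iX_i$. Then $\h_{d-1}(Z)\le M(n)$, and in fact
\begin{equation}\label{lymr}
\sum_{F\in Z}\frac{\h_{d-1}(\lk(Z,F))}{M(n-|F|)}\le1.
\end{equation}
If $n$ is large in terms of $a_1,\dots,a_r$ and $\h_{d-1}(Z)=M(n)$, then $Z$ is
a join of the form (\ref{join}).
\end{theorem}

Knowing only that $Z$ is $d$-Leray gives the bound $\binom{n-1}{d}$. The ratio
of $M(n)$ to this number tends to $d!\prod_i(a_i/d)^{a_i}/a_i!$, which is less
than $1$ for $r\ge2$. Theorem \ref{top} also shows that the largest possible
total Betti number of $Z$ is $M(n)+O(n^{d-1})$. We do not determine the exact
maxima in the lower dimensions.

When all $a_i=1$, the bound $\h_{d-1}(Z)\le M(n)$ follows from a theorem of
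Beers and Botnan on flag complexes \cite{BB}. Similar joins are extremal in the
fractional Helly theorem of Chakraborti, Kim, Kim, Kim and Liu \cite{CK}, which
bounds the number of $a$-dimensional faces in an intersection of $a$-Leray
complexes.

Inequality (\ref{lymr}) has an algebraic form. Suppose that $J_1,\dots,J_r$ are
non-zero monomial ideals with $\pd J_i\le a_i$. By \cite{KM,He}, the minimal
resolution of $\bigcap J_i$ has length at most $d$. Polarization and formula
(\ref{hoch}) below turn (\ref{lymr}) into a sharp bound on its $d$-th term:
$$\sum_j\frac{\beta_{d,j}(J_1\cap\dots\cap J_r)}{M(j)}\le1.$$

Section \ref{s:spec} computes the cohomology of an intersection from half-space
sections, and derives Theorems \ref{main} and \ref{sep} and Corollary
\ref{mixed}. Theorem \ref{leray} is proved in Section \ref{s:leray}, and
Theorem \ref{top} in Section \ref{s:top}.

\section{A Spectral Sequence for Intersections of Cones}\label{s:spec}

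We use sheaf cohomology with compact supports, $H^*_c$, on locally closed
subsets of Euclidean spaces. By a {\it stratification} we mean a finite
partition whose parts can be listed so that every initial union is closed. The
following facts are standard; see \cite[Chapters II and III]{KS}.
\begin{itemize}
\item[(H1)] A closed subset $D'\subset D$ gives an exact sequence
$$\cdots\to H_c^k(D\setminus D')\to H_c^k(D)\to H_c^k(D')\to
H_c^{k+1}(D\setminus D')\to\cdots.$$
Hence $\dim H^k_c$ is subadditive over a stratification.
\item[(H2)] The K\"unneth formula holds. In particular
$H_c^*(D\times[0,\infty))=0$ and $H_c^{k+m}(D\times\R^m)\cong H_c^k(D)$.
\item[(H3)] A continuous map $\pi:D\to D'$ has a spectral sequence
$H_c^p(D';\mathcal H^q)\Rightarrow H_c^{p+q}(D)$, where $\mathcal H^q$ is a
sheaf with stalks $H_c^q(\pi^{-1}(y))$. Also, $H_c^p(\R^N;\mathcal H)=0$ for
every sheaf $\mathcal H$ and all $p>N$.
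\end{itemize}
For a closed $A\subset\Sp^{n-1}$ let $\widehat A=\{0\}\cup\{tx:t>0,\ x\in A\}$.
This is homeomorphic to a compact cone with its base $A$ removed. By (H1),
\begin{equation}\label{cone}
H_c^k(\widehat A)\cong\tH^{k-1}(A).
\end{equation}

\begin{claim}\label{scale}
Let the group $(0,\infty)^m$ act continuously on $D$, and let
$g_1,\dots,g_m:D\to\R$ be continuous functions with $g_i(t\cdot x)=t_ig_i(x)$.
Then
$$H_c^*\bigl(\{g_1+\dots+g_m\ge0\}\bigr)\cong
H_c^*\bigl(\{g_1\ge0,\dots,g_m\ge0\}\bigr).$$
\end{claim}

\begin{proof}
The second set is closed in the first. Stratify their difference by the sign
vector of $(g_1,\dots,g_m)$, listing sign vectors by increasing size of
support. On a non-empty stratum let $p$ be the sum of the positive $g_i$, and
let $-q$ be the sum of the negative ones. Then $p\ge q>0$.

For $s\ge1$, act by the element with $t_i=s$ at the positive indices and
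$t_i=1$ elsewhere. This preserves the sign vector and $q$, and multiplies $p$
by $s$. So the stratum is homeomorphic to the product of its subset $\{p=q\}$
with $[1,\infty)$. The claim follows from (H2) and (H1).
\end{proof}

Let $A_1,\dots,A_r\subset\Sp^{n-1}$ be closed sets. Put
\begin{align*}
\Xi&=\{(\xi_1,\dots,\xi_r)\in(\R^n)^r:\ \xi_1+\dots+\xi_r=0\},\qquad
N=\dim\Xi,\\
\Omega&=\Bigl\{(\xi,x)\in\Xi\times\widehat A_1\times\dots\times\widehat A_r:\
\sum_i\ip{\xi_i}{x_i}\ge0\Bigr\}.
\end{align*}

\begin{proposition}\label{spec}
For every $k$, $H_c^{N+k}(\Omega)\cong\tH^{k-1}(\bigcap_iA_i)$. There is a
spectral sequence
$$E_2^{p,q}=H_c^p(\Xi;\mathcal H^q)\ \Longrightarrow\
\tH^{p+q-N-1}\Bigl(\bigcap_iA_i\Bigr)$$
in which the stalk of $\mathcal H^q$ at $\xi$ is
$$\bigoplus_{k_1+\dots+k_r=q}\ \bigotimes_{i=1}^r
\tH^{k_i-1}\bigl(\{x\in A_i:\ip{\xi_i}{x}\ge0\}\bigr).$$
\end{proposition}

\begin{proof}
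Let $u(x)$ be the orthogonal projection of $x=(x_1,\dots,x_r)$ to $\Xi$. The
inequality defining $\Omega$ reads $\ip{\xi}{u(x)}\ge0$. We have $u(x)=0$
exactly when $x_1=\dots=x_r$. So the closed part of $\Omega$ on which $u(x)=0$
is $\Xi\times\bigcap_i\widehat A_i$.

On the rest of $\Omega$, write $\xi=\xi'+s\,u(x)$ with $\xi'\perp u(x)$ and
$s\ge0$. The coordinate $s$ splits off a factor $[0,\infty)$. The first
assertion now follows from (H1), (H2) and (\ref{cone}).

Next apply (H3) to the projection $\Omega\to\Xi$. To compute the cohomology of
the fiber over $\xi$, use Claim \ref{scale} with $D=\prod_i\widehat A_i$ and
$g_i=\ip{\xi_i}{x_i}$. It replaces the fiber by
$\prod_i\{x_i\in\widehat A_i:\ip{\xi_i}{x_i}\ge0\}$. Now (H2) and (\ref{cone})
give the stated stalk.
\end{proof}

\noindent{\bf Remark:} Up to a sign convention, the groups
$H_c^*(\widehat A\cap\{\xi\ge0\})$ are the stalks of the Fourier--Sato
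transform of the constant sheaf on $\widehat A$. Proposition \ref{spec} is a
Plancherel formula for this transform, and it could also be deduced from the
general theory in \cite[\S3.7]{KS}. For related formulas at the level of Euler
characteristics see Schapira \cite{Sch}.

\begin{proof}[Proof of Theorem \ref{sep}]
Embed $\R^n$ in $\Sp^n$ by $x\mapsto(x,1)/\|(x,1)\|$ and apply Proposition
\ref{spec}. Some $E_2^{p,q}$ with $p+q=N+k$ is non-zero. By (H3) we have
$p\le N$, so $q\ge k$. Choose $\xi\in\Xi$ at which $\mathcal H^q$ has a
non-zero stalk, and put $f_i(x)=\ip{\xi_i}{(x,1)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $A_1=A$ and $A_2=|Y|$, and write $\widehat Y$ for $\widehat A_2$. Then
$$\Omega=\{(\xi,x,y)\in\R^n\times\widehat A\times\widehat Y:\
\ip{\xi}{x}-\ip{\xi}{y}\ge0\}.$$
Let $\Omega_\tau$ be the part of $\Omega$ with $\xi\in\tau$. Listed by
increasing $\dim\tau$, these parts form a stratification. Hence
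\begin{equation}\label{strata}
\h_{k-1}(A\cap|Y|)=\dim H_c^{n+k}(\Omega)\le
\sum_\tau\dim H_c^{n+k}(\Omega_\tau).
\end{equation}

Each $y\in\widehat Y$ is uniquely of the form $\sum_{w\in E}y_ww$, with
non-negative coefficients supported on a face of $Y$. The coefficients depend
continuously on $y$. Apply Claim \ref{scale} to
$\tau\times\widehat A\times\widehat Y$ and the functions $\ip{\xi}{x}$ and
$-y_w\ip{\xi}{w}$, $w\in E$. Here the group scales $x$ and each $y_w$
separately. We obtain
$$H_c^*(\Omega_\tau)\cong H_c^*\bigl(D\times\widehat{Y[E_\tau]}\bigr),\qquad
D=\{(\xi,x)\in\tau\times\widehat A:\ip{\xi}{x}\ge0\}.$$

The set $D'=\tau\times(\widehat A\cap\tau^*)$ is closed in $D$. Project
$D\setminus D'$ to $\widehat A\setminus\tau^*$. The fiber over $x$ is
$\tau\setminus\tau'$, where $\tau'=\{\xi\in\tau:\ip{\xi}{x}<0\}$ is a non-empty
open convex subset of $\tau$. The map $H_c^*(\tau')\to H_c^*(\tau)$ is an
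isomorphism, so the fiber has $H_c^*=0$. By (H3) and (H1),
$H_c^*(D)\cong H_c^*(D')$. Therefore
$$H_c^{n+k}(\Omega_\tau)\cong\bigoplus_{i+j=n+k-\dim\tau}
\tH^{i-1}(A\cap\tau^*)\otimes\tH^{j-1}(Y[E_\tau]).$$
Substituting this in (\ref{strata}) gives (\ref{maineq}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{mixed}]
For $x\in\R^V$ let $\pos(x)=\{v:x_v>0\}$. Consider the closed cones
\begin{align*}
\widehat A&=\{x:\ \pos(x)\in X,\ x_v\ge0\text{ for }v\in T\},\\
\widehat{Y'}&=\{y:\ \pos(y)\in Y,\ y_v\ge0\text{ for }v\in U\}.
\end{align*}
The second is the cone over a spherical complex $Y'$ on
$E=\{e_v:v\in V\}\cup\{-e_v:v\in T\}$. The intersection $A\cap|Y'|$ is a
realization of $X\cap Y$.

A cell $\tau$ is given by the signs of the coordinates $\xi_v$. We have
$\tau^*=\{x:\xi_vx_v\ge0\text{ for all }v\}$, and the cone over $Y'[E_\tau]$ is
$\widehat{Y'}\cap(-\tau^*)$. If $\xi_v<0$ for some $v\in U$, then the
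coordinate $x_v$ splits off a factor $(-\infty,0]$ from $\widehat A\cap\tau^*$.
If $\xi_v>0$ for some $v\in T$, the same happens to $\widehat{Y'}\cap(-\tau^*)$.
Such cells contribute nothing to (\ref{maineq}).

Each remaining cell is determined by the sets $\sigma\subset T$ and
$\rho\subset U$ on which $\xi$ vanishes. It has codimension $|\sigma|+|\rho|$,
and
$$\widehat A\cap\tau^*=\{x:\ \pos(x)\in X[U\cup\sigma],\
x_v\ge0\text{ for }v\notin\rho\}.$$
Stratify this cone by $\rho\cap\pos(x)$. The open stratum on which
$\rho\subset\pos(x)$ is the product of $(0,\infty)^\rho$ with the cone over
$\lk(X[U\cup\sigma],\rho)$, and it is empty if $\rho\notin X$. Every other
stratum has a factor $(-\infty,0]$. Thus
$$\h_{i+|\rho|-1}(A\cap\tau^*)=\h_{i-1}\bigl(\lk(X[U\cup\sigma],\rho)\bigr).$$
In the same way
$\h_{j+|\sigma|-1}(Y'[E_\tau])=\h_{j-1}(\lk(Y[T\cup\rho],\sigma))$. The two
shifts add up to $\codim\tau$, so (\ref{maineq}) becomes the required
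inequality.
\end{proof}

\section{Intersections and Unions of Leray Sets}\label{s:leray}

We recall two facts about a complex $K$ on a set $V$. First, $K$ is $d$-Leray
if and only if $\h_i(\lk(K,\sigma))=0$ for all $\sigma\in K$ and $i\ge d$
\cite[Proposition 3.1]{KM}.

Second, let $J_K\subset S=\K[x_v:v\in V]$ be generated by the monomials
$\prod_{v\notin\sigma}x_v$, $\sigma\in K$. Let $G_\bullet$ be its minimal
multigraded free resolution, with homogeneous bases $B_j$, where $B_0$ maps to
the monomial generators. By Hochster's formula \cite[Corollary 1.40]{MS}, each
$g\in B_j$ has square-free degree $V\setminus\sigma_g$ for some
$\sigma_g\in K$, and
\begin{equation}\label{hoch}
|\{g\in B_j:\sigma_g=\sigma\}|=\h_{j-1}(\lk(K,\sigma)).
\end{equation}
Setting all $x_v=1$ gives a complex of vector spaces with matrix entries
$c_{gg'}$, where $g\in B_j$ and $g'\in B_{j-1}$. If $c_{gg'}\ne0$ then
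$\sigma_g\subsetneq\sigma_{g'}$.

For $F\subset V$, let $G(F)$ be the subcomplex spanned by those $g$ with
$\sigma_g\supset F$. It is the component of $G_\bullet$ of degree
$V\setminus F$. Thus $G(F)=0$ if $F\notin K$. If $F\in K$, then $G(F)$ is a
resolution of $\K$, with augmentation sending each basis element of $B_0$ to
$1$.

\begin{proof}[Proof of Theorem \ref{leray}]
Let $f$ be an affine function, and let $C$ be the intersection of $\{f\ge0\}$
with a closed ball containing all the $A_i$. Suppose that
$\tH^{k-1}(C\cap\bigcap_iA_i)\ne0$, and apply Theorem \ref{sep} to
$A_1,\dots,A_r,C$. The resulting integers satisfy $k_i\le L(A_i)$ for $i\le r$,
and $k_{r+1}=0$ because $C$ is convex. So $k\le\sum L(A_i)$, which proves
(\ref{cap}).

For (\ref{bool}), embed $\R^n$ in $\Sp^n$ as before, and let $C_i$ be the cone
over $A_i\cap\{f\ge0\}$. Put $C_\sigma=\bigcap_{i\notin\sigma}C_i$ and
$C_K=\bigcup_{\sigma\in K}C_\sigma$. Restriction maps, multiplied by the
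scalars $c_{gg'}$, give a complex of sheaves on $\R^{n+1}$:
$$0\to\K_{C_K}\to\bigoplus_{g\in B_0}\K_{C_{\sigma_g}}\to
\bigoplus_{g\in B_1}\K_{C_{\sigma_g}}\to\cdots.$$
For a point $x$ let $F=\{i:x\notin C_i\}$, so that $x\in C_\sigma$ if and only
if $F\subset\sigma$. The stalk at $x$ is zero if $F\notin K$, and is the dual
of the augmented complex $G(F)$ otherwise. So the complex of sheaves is exact.

Consequently, if $H_c^k(C_K)\ne0$, then $H_c^{k-j}(C_{\sigma_g})\ne0$ for some
$j$ and some $g\in B_j$. By (\ref{cone}) and (\ref{cap}),
$k-j\le\sum_{i\notin\sigma_g}L(A_i)$. Together with (\ref{hoch}) this proves
(\ref{bool}).

For sharpness we use the complexes from the example in \cite{KM}. Given
$a_i\ge0$, let $V$ be a disjoint union of sets $V_i$ of size $a_i+1$. Let
$X_i=\{F\subset V:V_i\not\subset F\}$, so that $L(X_i)=a_i$. Then
$$Z=K(X_1,\dots,X_r)=\bigl\{F:\{i:V_i\subset F\}\in K\bigr\}.$$
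Let $\sigma\in K$ and $F=\bigcup_{i\in\sigma}V_i$. The cone over $\lk(Z,F)$
consists of those $x\in\prod_{i\notin\sigma}[0,\infty)^{V_i}$ for which
$$\Bigl\{i\notin\sigma:\min_{v\in V_i}x_v>0\Bigr\}\in\lk(K,\sigma).$$
Reduction modulo constant vectors, together with the minimum, identifies
$[0,\infty)^{V_i}$ with $\R^{a_i}\times[0,\infty)$. So this cone is the product
of $\R^a$, where $a=\sum_{i\notin\sigma}a_i$, with the cone over
$\lk(K,\sigma)$. Hence $\h_{j+a-1}(\lk(Z,F))=\h_{j-1}(\lk(K,\sigma))$. Whenever
this is non-zero, the link criterion gives $L(Z)\ge j+a$.
\end{proof}

\section{The Top Homology of an Intersection}\label{s:top}

We begin with the case $r=1$ of (\ref{lymr}). Its proof applies the classical
double counting behind the LYM inequality to the socle of a graded ring.

\begin{proposition}\label{lym}
Let $Y$ be a $b$-Leray complex on $V$, where $|V|=n$ and $b\ge1$. Then
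$$\sum_{\sigma\in Y}
\frac{\h_{b-1}(\lk(Y,\sigma))}{\binom{n-|\sigma|-1}{b}}\le1.$$
If equality holds, then $S/J_Y$ is Cohen--Macaulay of codimension $b+1$, and
$J_Y$ has the graded Betti numbers of a power of the maximal ideal in $b+1$
variables.
\end{proposition}

\begin{proof}
We may assume that $\K$ is infinite and that the sum is non-zero. By
(\ref{hoch}) and the link criterion, $\pd(S/J_Y)=b+1$. So $S/J_Y$ has depth
$n-b-1$. Dividing by a regular sequence of that many linear forms gives a ring
$R/I$ with the same graded Betti numbers, where $R=\K[y_0,\dots,y_b]$.

Let $s_e$ be the dimension of the socle of $R/I$ in degree $e$. The Koszul
complex gives $s_e=\beta_{b+1,e+b+1}(R/I)$. By (\ref{hoch}), this is the sum of
$\h_{b-1}(\lk(Y,\sigma))$ over the faces with $n-|\sigma|=e+b+1$. Since
$\dim R_e=\binom{e+b}{b}$, we must show that $\sum_es_e/\dim R_e\le1$.

Every subspace $U\subset R_e$ satisfies
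\begin{equation}\label{growth}
\frac{\dim U}{\dim R_e}\le\frac{\dim R_1U}{\dim R_{e+1}}.
\end{equation}
To see this, let $\mathcal N$ be the set of leading monomials of $U$ in some
term order, and let $\mathcal N^+=\{y_i\mu:\mu\in\mathcal N,\ 0\le i\le b\}$.
Then $|\mathcal N|=\dim U$ and $|\mathcal N^+|\le\dim R_1U$. Weight the pair
$(\mu,y_i\mu)$ by the exponent of $y_i$ in $y_i\mu$. The weights at a monomial
of degree $e$ add up to $e+b+1$, and those at a monomial of degree $e+1$ add up
to $e+1$. Hence $(e+b+1)|\mathcal N|\le(e+1)|\mathcal N^+|$, which gives
(\ref{growth}). In case of equality, $\mathcal N$ is closed under replacing one
factor $y_j$ by any $y_i$, so $U=0$ or $U=R_e$.

Let $\delta_e=\dim I_e/\dim R_e$, and let $U_e\subset R_e$ be the preimage of
the socle. Since $R_1U_e\subset I_{e+1}$, inequality (\ref{growth}) gives
$$\delta_e+\frac{s_e}{\dim R_e}=\frac{\dim U_e}{\dim R_e}\le\delta_{e+1}.$$
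Summing over $e$ proves the inequality. If the sum equals $1$, then every step
is an equality, so every $\delta_e$ is $0$ or $1$. Thus $I$ is a power of
$(y_0,\dots,y_b)$, and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{top}]
We use induction on $r$. For $r=1$, (\ref{lymr}) is Proposition \ref{lym}. For
$r>1$ put $X=X_1\cap\dots\cap X_{r-1}$, $Y=X_r$, $b=a_r$ and $a=d-b$. Let $M'$
be the function $M$ for $a_1,\dots,a_{r-1}$. By (\ref{cap}), $X$ is $a$-Leray.

For $F\in Z$, apply (\ref{km}) with $k=d$ to $\lk(X,F)$ and $\lk(Y,F)$. By the
link criterion only the terms with $i=a$ and $j=b$ can be non-zero, so
\begin{equation}\label{links}
\h_{d-1}(\lk(Z,F))\le\sum_{F\subset\sigma\in Y}
\h_{a-1}(\lk(X[\sigma],F))\,\h_{b-1}(\lk(Y,\sigma)).
\end{equation}
For each non-zero term, the definition of $M$ and induction give
$$M(n-|F|)\ge M'(|\sigma|-|F|)\binom{n-|\sigma|-1}{b}>0.$$
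Therefore the left-hand side of (\ref{lymr}) is at most
$$\sum_{\sigma\in Y}\frac{\h_{b-1}(\lk(Y,\sigma))}{\binom{n-|\sigma|-1}{b}}
\sum_{F\in X[\sigma]}\frac{\h_{a-1}(\lk(X[\sigma],F))}{M'(|\sigma|-|F|)}.$$
Each inner sum is at most $1$ by induction, and Proposition \ref{lym} then
gives (\ref{lymr}). The term $F=\emptyset$ gives $\h_{d-1}(Z)\le M(n)$.

\medskip
We turn to equality. Call $n\ge r$ {\it large} if every $(n_1,\dots,n_r)$
attaining $M(n)$ has $n_i\ge a_i+2$ for all $i$. All but finitely many $n$ are
large, because $M(n)$ has order $n^d$, while a product with some $n_i\le a_i+1$
is $O(n^{d-1})$. Suppose that $n$ is large and $\h_{d-1}(Z)=M(n)$.

If $r=1$, then $M(n)=\binom{n-1}{d}$ is the dimension of the space of
$(d-1)$-cycles of the full simplex. So $Z$ carries all these cycles and has no
$d$-dimensional face. Thus $Z=\Sk_d(V)$.

Let $r>1$, and let $\Sigma=\{\sigma\in Y:\h_{b-1}(\lk(Y,\sigma))\ne0\}$.
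Equality must hold in Proposition \ref{lym}, and in (\ref{links}) for
$F=\emptyset$. In particular the resolution $G_\bullet$ of $J_Y$ is linear, and
all $\sigma\in\Sigma$ have the same size $m$. Moreover,
$$\h_{a-1}(X[\sigma])=M'(m)\quad(\sigma\in\Sigma),\qquad
M'(m)\binom{n-m-1}{b}=M(n).$$
The second identity shows that $m$ is large for $a_1,\dots,a_{r-1}$. By
induction, each $X[\sigma]$ with $\sigma\in\Sigma$ is a join of skeleta, of
dimension $a-1$, with parts of size at least $a_i+2$.

We claim that $|\Sigma|=1$. Let $\tilde C$ denote the augmented chain complex.
Inclusions, multiplied by the scalars $c_{gg'}$, give a sequence
$$0\to\bigoplus_{g\in B_b}\tilde C(X[\sigma_g])\to\cdots\to
\bigoplus_{g\in B_0}\tilde C(X[\sigma_g])\to\tilde C(Z)\to0.$$
It is exact, since its part corresponding to a face $F\in X$ is the augmented
complex $G(F)$ if $F\in Y$, and is zero otherwise. The groups
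$\tH_q(X[\sigma_g])$ vanish for $q\ge a$. So the associated spectral sequence
identifies $\tH_{d-1}(Z)$ with the kernel of
$$\bigoplus_{g\in B_b}\tH_{a-1}(X[\sigma_g])\to
\bigoplus_{g'\in B_{b-1}}\tH_{a-1}(X[\sigma_{g'}]).$$
Equality in (\ref{links}) says that this map is zero. Hence
\begin{equation}\label{dies}
\tH_{a-1}(X[\sigma_g])\to\tH_{a-1}(X[\sigma_{g'}])\ \text{ is zero whenever }
g\in B_b,\ c_{gg'}\ne0.
\end{equation}

Suppose that $|\Sigma|>1$. Up to a shift, the cokernel of $G_{b-1}^*\to G_b^*$
is the canonical module of $S/J_Y$. Its endomorphism ring is $S/J_Y$
\cite[Theorem 3.3.4]{BH}, so it is indecomposable. Its minimal presentation
matrix therefore does not split into blocks indexed by $\Sigma$. Thus there are
$g_1,g_2\in B_b$ with $\sigma_{g_1}\ne\sigma_{g_2}$, and $g'\in B_{b-1}$, such
that $c_{g_1g'}$ and $c_{g_2g'}$ are both non-zero.

Put $\rho=\sigma_{g'}$. By linearity, $\sigma_{g_i}=\rho\setminus\{v_i\}$ for
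two distinct vertices $v_1,v_2$. Both complexes $X[\sigma_{g_i}]$ have
dimension $a-1$, so every $a$-dimensional face of $X[\rho]$ contains $v_1$ and
$v_2$. Every $(a-1)$-boundary in $X[\rho]$ is therefore supported on faces that
meet $\{v_1,v_2\}$. But $X[\sigma_{g_1}\setminus\{v_2\}]$ is a join of skeleta
with parts of size at least $a_i+1$, so it carries a non-zero $(a-1)$-cycle.
This cycle avoids $v_1$ and $v_2$, and hence does not bound in $X[\rho]$. This
contradicts (\ref{dies}).

Thus $\Sigma=\{\sigma\}$ and $\h_{b-1}(\lk(Y,\sigma))=\binom{n-m-1}{b}$. As in
the case $r=1$, it follows that $\lk(Y,\sigma)=\Sk_b(V\setminus\sigma)$. So $Y$
has $\binom{n-m}{b}$ facets containing $\sigma$. These are all of its facets,
because $J_Y$ has as many minimal generators as $(y_0,\dots,y_b)^{n-m-b}$.
Hence
$$Z\subset X[\sigma]*\Sk_b(V\setminus\sigma).$$
The join on the right has dimension $d-1$, and its space of $(d-1)$-cycles has
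dimension $M(n)$. So $Z$ carries all of these cycles. Every facet of the join
occurs in one of them, and therefore $Z$ equals the join.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Au} G. Aumann, On a topological characterization of compact convex
point sets, {\it Ann. of Math.} {\bf 37} (1936).

\bibitem{BB} L. Beers and M. B. Botnan, Extremal Betti numbers and persistence
in flag complexes, {\it Proc. Symposium on Computational Geometry}, 2025.

\bibitem{BH} W. Bruns and J. Herzog, {\it Cohen--Macaulay Rings}, revised
edition, Cambridge University Press, 1998.

\bibitem{CK} D. Chakraborti, J. Kim, J. Kim, M. Kim and H. Liu, Fractional
Helly theorem for Cartesian products of convex sets, arXiv:2108.09962.

\bibitem{Gr} M. Gromov, Sign and geometric meaning of curvature,
{\it Rend. Sem. Mat. Fis. Milano} {\bf 61} (1991).

\bibitem{He} J. Herzog, A generalization of the Taylor complex construction,
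{\it Comm. Algebra} {\bf 35} (2007), 1747--1756.

\bibitem{KM} G. Kalai and R. Meshulam, Intersections of Leray complexes and
regularity of monomial ideals, {\it J. Combin. Theory Ser. A} {\bf 113} (2006),
1586--1592.

\bibitem{KS} M. Kashiwara and P. Schapira, {\it Sheaves on Manifolds},
Springer, 1990.

\bibitem{Ku} N. H. Kuiper, Tight embeddings and maps. Submanifolds of
geometrical class three in $E^N$, in {\it The Chern Symposium 1979}, Springer,
1980.

\bibitem{MS} E. Miller and B. Sturmfels, {\it Combinatorial Commutative
Algebra}, Springer, 2005.

\bibitem{MSh} L. Montejano and E. Shchepin, Topological tomography in
convexity, {\it Bull. London Math. Soc.} {\bf 34} (2002).

\bibitem{Sch} P. Schapira, Tomography of constructible functions,
{\it Lecture Notes in Computer Science} {\bf 948}, Springer, 1995.

\bibitem{Ya} G. Yang, A homological theory of functions, arXiv:1701.02302.

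\end{thebibliography}
\end{document}
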